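\documentclass[11pt,letterpaper]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\df}{\operatorname{def}}
\newcommand{\iocp}{\operatorname{iocp}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}

\title{\bf NC Algorithms for Maximum Matching in Graphs of\\ Bounded Tree-Independence Number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be an $n$-vertex graph. We give deterministic NC algorithms that find a
maximum matching in $G$ in each of the following cases:
\begin{itemize}
\item $G$ has tree-independence number at most a constant, and no decomposition is
given. This covers chordal graphs, circular-arc graphs, and graphs that exclude
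a fixed $K_{2,t}$ as an induced minor;
\item $G$ comes with a tree decomposition in which every bag has polylogarithmic
independence number;
\item $G$ has only polylogarithmically many disjoint and pairwise non-adjacent odd
cycles, possibly after deleting a given set of polylogarithmic independence number.
\end{itemize}
To our knowledge, no NC algorithm was known even for chordal graphs. Each case contains
bipartite matching, whose recent NC algorithm we use as a subroutine. The main step
inserts an arbitrarily large vertex set $S$ into a solved instance, using one bipartite
matching and at most $\alpha(S)/2$ augmentations. The problem for general graphs
remains open.
\end{abstract}

\section{Introduction}
This paper is about computing maximum matchings in NC, that is, deterministically, in
polylogarithmic time and on polynomially many processors. Randomized algorithms with these
bounds date from the 1980s~\cite{KUW,MVV}. In 2026 Chatterjee, Ghosh, Gurjar, Raj and
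Thierauf~\cite{CGGRT} removed the randomness for bipartite graphs. For general graphs, the
algorithm of Svensson and Tarnawski~\cite{ST} runs in polylogarithmic time but needs
quasi-polynomially many processors.

On a non-bipartite graph the bipartite algorithm yields only a maximum fractional matching,
because it does not see odd sets. The resulting error can be linear in $n$ already for chordal
graphs, as a disjoint union of triangles shows. At the same time, chordal graphs are at least
as hard as bipartite ones~\cite{DK}. Indeed, if the two sides of a bipartite graph have equal
size, then turning one side into a clique gives a chordal graph with the same perfect
matchings. So an algorithm for chordal graphs has to handle the whole bipartite problem
together with linearly many odd sets.

We give such an algorithm for a much larger family. The \emph{independence number} of a tree
decomposition is the largest size of an independent set contained in one bag. The
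\emph{tree-independence number} of $G$ is the minimum of this quantity over all tree
decompositions of $G$~\cite{Yolov,DMS2}. It is $1$ exactly for chordal graphs. It is bounded
for circular-arc graphs, for graphs of bounded treewidth or bounded independence number, and
for graphs with no $K_{2,t}$ induced minor~\cite{DMS2,DMS3}. Our main result is the following.

\begin{theorem}\label{thm:main}
For every fixed $k$, a maximum matching in a graph of tree-independence number at most $k$
can be found in NC.
\end{theorem}

The input here is the graph alone. The exponent in the number of processors depends on $k$,
but only because we have to search for separators. When a decomposition is supplied, $k$ may
grow with $n$.

\begin{theorem}\label{thm:given}
Given a graph and a tree decomposition of it with independence number $k\ge 1$, a maximum
matching can be found in time $k\log^{O(1)}n$ on $n^{O(1)}$ processors. The exponents do not
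depend on $k$.
\end{theorem}

For example, even-hole-free graphs have tree decompositions of polylogarithmic independence
number~\cite{CGHLS}, and Theorem~\ref{thm:given} gives an NC algorithm once such a
decomposition is at hand.

Our last result extends the class of bipartite graphs directly. Let $\iocp(G)$, the
\emph{induced odd cycle packing number}, be the largest number of vertex-disjoint odd cycles
in $G$ with no edge between any two of them. It is $0$ for bipartite graphs and at most $1$
for complements of disk graphs~\cite{BGKRS}. We write $\alpha(S)$ for the independence number
of $G[S]$.

\begin{theorem}\label{thm:odd}
Given a graph $G$ and a possibly empty set $S\subseteq V(G)$, a maximum matching can be found
in time $(1+\alpha(S)+\iocp(G-S))\log^{O(1)}n$ on $n^{O(1)}$ processors.
\end{theorem}

We do not settle whether matching in general graphs is in NC. Our method needs separators of
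small independence number, and sparse expanders have none.

\paragraph*{Related Work}
The quasi-NC algorithm of~\cite{ST} extends the bipartite one of Fenner, Gurjar and
Thierauf~\cite{FGT}. A simplified form of the criterion behind~\cite{CGGRT} is given
in~\cite{KS}. Among non-bipartite classes, perfect matchings can be found in NC in planar
graphs~\cite{AV,San} and in one-crossing-minor-free graphs~\cite{EV}. These algorithms rest on
Pfaffian orientations. The result closest to ours is that of Dahlhaus and Karpinski~\cite{DK},
who gave a parallel algorithm for perfect matching in strongly chordal graphs, a subclass of
chordal graphs with a special elimination ordering.

Solving the two sides of a separator recursively and then augmenting goes back to Lipton and
Tarjan~\cite{LT}. They spend one augmentation per separator vertex, while our separators may
have linear size. Recursing on separators of a laminar family of blossoms, and moving the free
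vertex of a factor-critical graph along an alternating path, are used for planar graphs
in~\cite{San}. There the paths are read off Pfaffians. We have no Pfaffian orientation, so we
compute them by dynamic programming.

Tree decompositions of small independence number can be computed sequentially~\cite{DFGKM}.
Our parallel separator algorithm combines three known ideas: peeling a graph in logarithmically
many layers~\cite{BE}, multiplicative updates along shortest paths~\cite{GK}, and cutting along
a sphere of the resulting metric~\cite{LR}. Separators covered by few sets of a given family
were obtained by rounding such metrics in~\cite{KLSSX}.

\section{Preliminaries}
Graphs are finite and undirected. For $U\subseteq V$ we write $\delta(U)$ for the set of edges
with exactly one end in $U$, and $N(v)$ is the set of neighbors of $v$. A vertex is \emph{free}
for a matching $M$ if it is not in the set $V(M)$ of covered vertices. The \emph{deficiency}
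$\df(G)$ is the number of vertices that a maximum matching leaves free. A graph is
\emph{factor-critical} if deleting any one vertex leaves a graph with a perfect matching.

We use three known results about matchings.

\begin{theorem}[\cite{CGGRT}]\label{thm:bip}
A maximum weight perfect matching in a bipartite graph with polynomially bounded integer
weights can be found in NC.
\end{theorem}

Completing the graph and using weights $0$ and $1$, we can therefore find a maximum matching
of a bipartite graph in NC.

\begin{theorem}[Edmonds~\cite{Edm}, see~\cite{Sch}]\label{thm:dual}
Let a multigraph with real edge weights $w$ have a perfect matching. Then there are reals $y_v$
for the vertices, a laminar family $\cL$ of odd vertex sets, and reals $z_U>0$ for $U\in\cL$,
such that every edge $e=uv$ satisfies
\begin{equation}\label{eq:dual}
y_u+y_v+\sum_{U\in\cL:\ e\in\delta(U)}z_U\ \le\ w(e).
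\end{equation}
Moreover, every minimum weight perfect matching has equality in \eqref{eq:dual} on all its
edges, and has exactly one edge in $\delta(U)$ for each $U\in\cL$.
\end{theorem}

The sets in $\cL$ are called \emph{blossoms}, and edges with equality in \eqref{eq:dual} are
\emph{tight}.

\begin{theorem}[Gallai--Edmonds, see~\cite{LP}]\label{thm:ge}
Let $D$ be the set of vertices that are free for some maximum matching of $G$. Let $A$ be the
set of vertices outside $D$ with a neighbor in $D$, and let $C$ be the remaining vertices. The
components of $G[D]$ are factor-critical. Every maximum matching consists of a perfect matching
of $G[C]$, a matching of each component of $G[D]$ that misses exactly one of its vertices, and
edges that match all of $A$ to distinct components of $G[D]$.
\end{theorem}

Restricting the bags to an induced subgraph does not increase the independence number of a tree
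decomposition. We also need the following standard facts.

\begin{lemma}\label{lem:tw}
\begin{enumerate}
\item Every tree decomposition of an $n$-vertex graph $G$ has a bag $S$ such that each component
of $G-S$ has at most $n/2$ vertices~\cite{RS}.
\item Let $\Gamma$ have treewidth at most $2$ and let $W\subseteq V(\Gamma)$. Then $V(\Gamma)$ can
be partitioned into $Y_0,Y_1,Y_2$ so that $|Y_0|\le 3$, no edge joins $Y_1$ to $Y_2$, and
$|Y_i\cap W|\le\frac23|W|$ for $i=1,2$~\cite{RS}. Outerplanar graphs have treewidth at most $2$.
\item Every tree with $n$ nodes has a rooted tree decomposition of depth $O(\log n)$ whose bags
have at most $6$ nodes~\cite{BH}.
\end{enumerate}
\end{lemma}

\paragraph*{Parallel Primitives}
We work on a CREW PRAM and use without further comment NC algorithms for:
\begin{itemize}
\item connected components, and ranking along paths and cycles~\cite{JaJa};
\item shortest paths with nonnegative rational lengths, by repeated squaring~\cite{JaJa};
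\item a maximal matching~\cite{Luby}.
\end{itemize}

\section{The High Level Idea: Separators and Odd Components}
Suppose that we know a maximum matching of $G-S$ and want one of $G$. We look at free vertices
inside and outside $S$ separately.

Inside $S$ there is little to do. After adding a maximal matching on the free vertices of $S$,
the ones that remain are independent, so there are at most $\alpha(S)$ of them.

Outside $S$ the only obstacle is a bipartite one. Apply Theorem~\ref{thm:ge} to $G-S$, obtaining
$D,A,C$, and let $\cK$ be the set of components of $G[D]$. Let $J$ be the bipartite graph with
sides $A\cup S$ and $\cK$, in which $p$ is joined to $K$ when $p$ has a neighbor in $K$. Let
$\nu(J)$ be the size of a maximum matching of $J$.

\begin{lemma}\label{lem:lower}
$\df(G)\ge|\cK|-\nu(J)$.
\end{lemma}
\begin{proof}
Let $M$ be any matching of $G$. Every edge of $G$ that leaves a component $K\in\cK$ ends in
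$A\cup S$. For each $K$ that is left by an edge of $M$, choose one such edge. The chosen edges
give a matching of $J$, so there are at most $\nu(J)$ such components. Every other component has
odd size and so contains a free vertex.
\end{proof}

Since the components in $\cK$ are factor-critical, a maximum matching of $J$ can be turned into
a matching of $G$ with exactly $|\cK|-\nu(J)$ free vertices outside $S$. Together the two
observations bring us within $\alpha(S)/2$ edges of the optimum, however large $S$ is. The
algorithm therefore has three parts.
\begin{enumerate}
\item Section~\ref{sec:path} finds one alternating path in an arbitrary graph. This provides the
sets $D,A,C$, the matchings inside the components, and the last few augmentations.
\item Section~\ref{sec:insert} inserts a set $S$ as just described.
\item Section~\ref{sec:sep} finds a balanced separator $S$ for which $\alpha(S)$ is
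polylogarithmic.
\end{enumerate}
Section~\ref{sec:main} puts these together in a recursion of depth $O(\log n)$.

\section{Finding an Alternating Path}\label{sec:path}
Let $G=(V,E)$ be any graph with a perfect matching $M$, and let $s,t$ be distinct vertices. We
want a perfect matching of $G-s-t$. Plain path doubling fails here, since two alternating paths
may overlap and a part of a lightest alternating path need not be lightest. We will show that a
lightest path can still be cut into pieces that are each optimal, if a piece is allowed a
constant number of ends.

Give the edges of $M$ weight $0$, and give the $i$-th edge of $E\setminus M$ weight $2^i$.
A set $F\subseteq E\setminus M$ is \emph{valid for} $X\subseteq V$ if $F=N\setminus M$ for some
perfect matching $N$ of $G-X$. Equivalently, $F$ is a matching of $G-X$, and $V\setminus(X\cup V(F))$
is a union of edges of $M$. This is easy to test, and $F$ and $X$ determine $N$. Distinct subsets
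of $E\setminus M$ have distinct weights. So if $G-X$ has a perfect matching, there is a unique
lightest set valid for $X$, which we denote by $F_X$.

\begin{algorithm}[H]
\begin{algorithmic}[1]
\State Create an undefined entry $T[X]$ for every $X\subseteq V$ with $|X|\le 36$, and set
$T[\emptyset]=\emptyset$.
\For{$\lceil\log_{3/2}n\rceil+1$ rounds}
\State Let $\mathcal F$ consist of all unions of four defined entries, not necessarily distinct,
with at most six edges of $E\setminus M$.
\ForAll{$X$ with $|X|\le 36$}\Comment{In parallel}
\State If some set in $\mathcal F$ is valid for $X$, let $T[X]$ be the lightest one.
\EndFor
\EndFor
\State Return the matching of $G-s-t$ determined by $T[\{s,t\}]$, or ``none'' if this entry is undefined.
\end{algorithmic}
\caption{Given a perfect matching $M$ of $G$, finds a perfect matching of $G-s-t$.}
\label{alg:path}
\end{algorithm}

Every defined entry $T[X]$ is valid for $X$ and belongs to $\mathcal F$ in the next round. Hence
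the output is never a wrong matching, and once $T[X]=F_X$ this entry stays unchanged.

For the analysis, assume that $G-s-t$ has a perfect matching and let $N$ be the lightest one.
The symmetric difference of $M$ and $N$ is a single $s$--$t$ path $P$, because switching an
alternating cycle back to $M$ would make $N$ lighter. Add a new edge $g=st$, possibly parallel to
an old one, with weight $-w(N)$. Every perfect matching of $G+g$ has nonnegative weight, and both
$M$ and $N+g$ have weight $0$. Take $y,z,\cL$ from Theorem~\ref{thm:dual} for $G+g$. All edges of
$M\cup N$ are tight. For $U\in\cL$, let $f_U$ be the unique edge of $M$ in $\delta(U)$, and let
$e_U$ be the unique edge of $N+g$ in $\delta(U)$.

The symmetric difference of $M$ and $N+g$ is the cycle $P^+=P+g$. If $e_U\ne f_U$, then both edges
lie on $P^+$, and they are its only edges in $\delta(U)$. Define a graph $\Gamma$ whose vertices
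are the \emph{edges} of $P^+$. Two of them are adjacent if they are consecutive on $P^+$, or if
they are $e_U$ and $f_U$ for a blossom $U$.

\begin{lemma}\label{lem:outer}
The graph $\Gamma$ is outerplanar.
\end{lemma}
\begin{proof}
Place the vertices of $\Gamma$ on a circle in the order of $P^+$, and draw the pairs $e_Uf_U$ as
chords. If $e_U\neq f_U$, then $U\cap V(P^+)$ is one of the two arcs of $P^+$ bounded by $e_U$
and $f_U$. If the chords of $U$ and $U'$ crossed, then $U\cap U'$, $U\setminus U'$ and
$U'\setminus U$ would all be nonempty. This is impossible in a laminar family.
\end{proof}

A \emph{piece} is any set $Q$ of edges of $P$. Let $\partial Q$ be the set of vertices of $\Gamma$
outside $Q$ that are adjacent to $Q$, and put
\[
M_Q=\bigl(M\setminus(Q\cup\partial Q)\bigr)\cup(Q\setminus M).
\]
This is a matching of $G$. Indeed, $Q\setminus M\subseteq N$, and the edges of $M$ that touch an
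edge of $Q\setminus M$ are its neighbors on $P^+$, which have been removed. Let $X(Q)$ be the set
of free vertices of $M_Q$.

\begin{lemma}\label{lem:piece}
For every piece $Q$ we have $|X(Q)|\le 2|\partial Q|$ and $F_{X(Q)}=Q\setminus M$.
\end{lemma}
\begin{proof}
A vertex of $X(Q)$ lies on $P^+$. Its edge $f\in M$ is in $Q\cup\partial Q$, and its other edge
$e$ on $P^+$ is not in $Q$. If $f\in Q$, then $e\in\partial Q$. So in either case the vertex is
an end of an edge in $\partial Q$, which gives the first claim.

Write $X=X(Q)$. The matching $M_Q$ has at most one edge in $\delta(U)$ for each blossom $U$. To
see this, note that the only candidates are $e_U$ and $f_U$. If they differ and $e_U\in M_Q$, then
$e_U\in Q$, so $f_U\in Q\cup\partial Q$ and $f_U\notin M_Q$.

Let $N'$ be any perfect matching of $G-X$. Both $|N'\cap\delta(U)|$ and $|M_Q\cap\delta(U)|$ have
the parity of $|U\setminus X|$. Since the second number is $0$ or $1$, the first is at least as
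large. Summing \eqref{eq:dual} over $N'$, and using that all edges of $M_Q$ are tight, we get
\[
w(N')\ \ge\ \sum_{v\notin X}y_v+\sum_{U\in\cL}z_U|N'\cap\delta(U)|
\ \ge\ \sum_{v\notin X}y_v+\sum_{U\in\cL}z_U|M_Q\cap\delta(U)|\ =\ w(M_Q).
\]
Thus $M_Q$ is the lightest perfect matching of $G-X$.
\end{proof}

\begin{lemma}\label{lem:path}
Algorithm~\ref{alg:path} finds a perfect matching of $G-s-t$ whenever there is one. It runs in
time $O(\log^2n)$ on polynomially many processors.
\end{lemma}
\begin{proof}
We show by induction on $i$ that after $i$ rounds $T[X(Q)]=Q\setminus M$ for every piece $Q$ with
$|\partial Q|\le 18$ and $|Q|<(3/2)^i$. The entry exists by Lemma~\ref{lem:piece}. For $i=0$ the
only such piece is empty.

Let $i\ge1$. By Lemma~\ref{lem:outer} we may apply Lemma~\ref{lem:tw}(2) to
$\Gamma[Q\cup\partial Q]$. With $W=Q$ it gives $Y_0,Y_1,Y_2$, and with $W=\partial Q$ it gives
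$Y'_0,Y'_1,Y'_2$. For $a,b\in\{1,2\}$ put $Q_{ab}=Q\cap Y_a\cap Y'_b$. Then
$|Q_{ab}|\le\frac23|Q|<(3/2)^{i-1}$. A neighbor of $Q_{ab}$ that is not in $Y_0\cup Y'_0$ lies in
$Y_a\cap Y'_b$, so it is in $Q_{ab}$ or in $\partial Q\cap Y'_b$. Hence
\[
|\partial Q_{ab}|\le 6+\tfrac23\cdot18=18.
\]
By induction, the four sets $Q_{ab}\setminus M$ are entries after round $i-1$. The set
$Q\setminus M$ is their union together with at most six edges from $Y_0\cup Y'_0$. So it belongs
to $\mathcal F$ in round $i$. By Lemma~\ref{lem:piece} it is the lightest set valid for $X(Q)$, and
the algorithm selects it.

Now take for $Q$ all edges of $P$. Then $\partial Q=\{g\}$, $M_Q=N$ and $X(Q)=\{s,t\}$, so the
algorithm returns $N$. Each round tests polynomially many sets and takes minima of numbers with
polynomially many bits, which needs time $O(\log n)$.
\end{proof}

\begin{corollary}\label{cor:aug}
Given any graph $G$ and a matching $M$, we can do the following in NC.
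\begin{enumerate}
\item Find a matching of size $|M|+1$, or conclude that $M$ is maximum.
\item If $M$ is maximum, then for every vertex $v$ find a maximum matching $M_v$ for which $v$ is
free, or conclude that there is none.
\end{enumerate}
\end{corollary}
\begin{proof}
(1) The matching $M$ has an augmenting path if and only if $G[V(M)\cup\{p,q\}]$ has a perfect
matching for some free vertices $p\neq q$. For all such pairs in parallel, attach new pendant
edges $pp'$ and $qq'$ to this graph and add them to $M$. Then apply Lemma~\ref{lem:path} with
$s=p'$ and $t=q'$.

(2) If $v$ is free, take $M_v=M$. Otherwise $M_v$ exists if and only if an alternating path of
even length leads from some free vertex $p$ to $v$. This happens if and only if
$G[V(M)\cup\{p\}]-v$ has a perfect matching, and such a matching can serve as $M_v$. For all $p$
in parallel, attach a pendant edge $pp'$ to $G[V(M)\cup\{p\}]$ and add it to $M$. Then apply
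Lemma~\ref{lem:path} with $s=p'$ and $t=v$.
\end{proof}

\section{Inserting a Vertex Set}\label{sec:insert}
The next algorithm uses the notation $D,A,C,\cK,J$ from Lemma~\ref{lem:lower}.

\begin{algorithm}[H]
\begin{algorithmic}[1]
\State Apply Corollary~\ref{cor:aug}(2) to $G-S$ to get $D$ and the matchings $M_v$ for $v\in D$.
\State Construct $A$, $C$, $\cK$ and $J$. Let $L_0$ be the matching of $J$ given by the edges of $M$
between $A$ and $D$.
\State Find a maximum matching $L_1$ of $J$ by Theorem~\ref{thm:bip}.
\State Augment $L_0$ along all of its augmenting paths in $L_0\triangle L_1$, and call the result $L$.
\State Let $M'$ be the set of edges of $M$ inside $C$.
\ForAll{$K\in\cK$}\Comment{In parallel}
\State If $L$ matches $K$ to $p$, choose a neighbor $v\in K$ of $p$ and add $pv$ to $M'$.
Otherwise choose any $v\in K$.
\State Add to $M'$ the edges of $M_v$ inside $K$.
\EndFor
\State Add to $M'$ a maximal matching on the vertices of $S$ that are free for $M'$.\label{line:max}
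\State Enlarge $M'$ by Corollary~\ref{cor:aug}(1) until it is maximum, and return it.\label{line:aug}
\end{algorithmic}
\caption{Given a maximum matching $M$ of $G-S$, finds a maximum matching of $G$.}
\label{alg:insert}
\end{algorithm}

\begin{lemma}\label{lem:insert}
Algorithm~\ref{alg:insert} returns a maximum matching of $G$ in time $(1+\alpha(S))\log^{O(1)}n$,
on polynomially many processors.
\end{lemma}
\begin{proof}
By Theorem~\ref{thm:ge}, $L_0$ is a matching of $J$ that covers $A$. Augmenting keeps covered
vertices covered, so $L$ covers $A$ too. As $L_1$ is maximum, no component of $L_0\triangle L_1$
has more edges of $L_0$ than of $L_1$. Hence $|L|=|L_1|=\nu(J)$.

By Theorem~\ref{thm:ge} again, $M$ matches $C$ perfectly. For $v\in K$, the edges of $M_v$ inside
$K$ cover all vertices of $K$ but one, and that one must be $v$. So before line~\ref{line:max} the
set $M'$ is a matching. It covers $C$, $A$ and every component matched by $L$, and it leaves one
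free vertex in each of the other $|\cK|-\nu(J)$ components.

After line~\ref{line:max} the free vertices in $S$ form an independent set. By
Lemma~\ref{lem:lower}, the total number of free vertices is then at most
\[
|\cK|-\nu(J)+\alpha(S)\ \le\ \df(G)+\alpha(S).
\]
Each enlargement covers two more vertices, so line~\ref{line:aug} performs at most $\alpha(S)/2$
of them. All other steps are in NC.
\end{proof}

\section{Finding a Separator}\label{sec:sep}
In this section $k\ge1$ is fixed, and $G$ is a connected graph with $n\ge2$ vertices and
tree-independence number at most $k$. By Lemma~\ref{lem:tw}(1) there is a set $S^*$ with
$\alpha(S^*)\le k$ such that every component of $G-S^*$ has at most $n/2$ vertices. The algorithm
does not know $S^*$. It starts from a family of sets, a few of which cover $S^*$. Put $a=6k$.

\begin{lemma}\label{lem:cover}
We can compute in NC an integer $r$ with $1\le r=O(k\log n)$ and sets $Z_u$, one for each $u\in V$,
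such that $u\in Z_u$ and $\alpha(Z_u)\le a$. Moreover, every vertex set of independence number at
most $k$ is contained in the union of at most $r$ of the sets $Z_u$.
\end{lemma}

The proof is in Appendix~\ref{app:cover}. Given weights $x_u>0$ on these sets, define the
\emph{length} of a vertex $v$ by
\[
\ell_v=\sum_{u:\ v\in Z_u}x_u.
\]
The length of a path is the sum of the lengths of its vertices, both ends included, and distances
are defined accordingly. The first phase of the algorithm raises the weights until no small ball
contains most of the graph. The second phase cuts along a sphere around a guessed set $I$ of
centers. Put $\rho=1/(8r)$ and $\varepsilon=\rho/(6k)$.

\begin{algorithm}[H]
\begin{algorithmic}[1]
\State Compute the sets $Z_u$ of Lemma~\ref{lem:cover}, and set $x_u=1$ for all $u$. Write
$W=\sum_u x_u$.
\While{for some $s$ the set $B$ of vertices within distance $\rho W$ of $s$ has $|B|>3n/4$}
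\label{line:loop}
\State For each $v\in B$ choose a shortest path $P_v$ from $s$ to $v$.
\State For each $u$ put $\lambda_u=|\{v\in B: P_v\text{ meets }Z_u\}|/n$, and multiply $x_u$ by
$1+\lambda_u$.
\EndWhile
\State Replace every $x_u$ by $x_u/W+1/n$, and let $H=\{v:\ell_v>\varepsilon\}$.\label{line:norm}
\State If every component of $G-H$ has at most $3n/4$ vertices, return $H$.\label{line:heavy}
\ForAll{$I\subseteq V\setminus H$ with $1\le|I|\le k$}\Comment{In parallel}
\State Let $d(v)$ be the distance from $I$ to $v$, and let
$R_\theta=\{v\notin H: d(v)-\ell_v\le\theta<d(v)\}$.
\State Choose $\theta\in[2\varepsilon,3\varepsilon)$ minimizing
$\beta(\theta)=\sum_u x_u\max\{1/\ell_v: v\in Z_u\cap R_\theta\}$, where $\max\emptyset=0$.
\State Let $S_I=H\cup R_\theta$.
\EndFor
\State Return any $S_I$ for which every component of $G-S_I$ has at most $3n/4$ vertices.
\end{algorithmic}
\caption{Finds a balanced separator of polylogarithmic independence number.}
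\label{alg:sep}
\end{algorithm}

\begin{lemma}\label{lem:rounds}
The loop in line~\ref{line:loop} makes $O(r\log n)$ iterations.
\end{lemma}
\begin{proof}
The length of $P_v$ is at least the total weight of the sets $Z_u$ that it meets. So in one
iteration $W$ grows by $\sum_u x_u\lambda_u\le\rho W$. After $\tau$ iterations we have
$W\le ne^{\tau/(8r)}$.

Let $\{Z_u:u\in U^*\}$ cover $S^*$, with $|U^*|\le r$. A path $P_v$ that avoids $S^*$ ends in the
component of $G-S^*$ that contains $s$. At most $n/2$ of the paths do so. Hence more than $n/4$ of
them meet $S^*$, and $\sum_{u\in U^*}\lambda_u\ge1/4$. Since $1+\lambda\ge2^\lambda$ on $[0,1]$,
after $\tau$ iterations $\prod_{u\in U^*}x_u\ge2^{\tau/4}$. Thus $W\ge2^{\tau/(4r)}$. As
$(\ln2)/4>1/8$, the two bounds on $W$ give $\tau=O(r\log n)$.
\end{proof}

From now on, weights and lengths are those after line~\ref{line:norm}. They have three properties:
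$\sum_u x_u=2$; every $\ell_v$ is at least $1/n$; and every ball of radius $\rho$ has at most $3n/4$
vertices. The last one holds because the loop has ended and adding $1/n$ only increases distances.

\begin{lemma}\label{lem:small}
The set $H$ and all the sets $S_I$ have independence number $O(k^4\log^2n)$.
\end{lemma}
\begin{proof}
An independent set $Y$ meets each $Z_u$ in at most $a$ vertices. If $Y\subseteq H$, then
$\varepsilon|Y|\le\sum_{v\in Y}\ell_v\le 2a$. If $Y\subseteq R_\theta$, then
\[
|Y|=\sum_{v\in Y}\ \sum_{u:\ v\in Z_u}\frac{x_u}{\ell_v}\ \le\ a\,\beta(\theta).
\]
So $\alpha(S_I)\le 2a/\varepsilon+a\beta(\theta)$, and it remains to bound $\beta$.

Let $j_0=\lfloor\log_2n\rfloor+1$. For $0\le j<j_0$, let $Z_{u,j}$ be the set of vertices
$v\in Z_u\setminus H$ with $2^{-j-1}<\ell_v\le2^{-j}$. These sets partition $Z_u\setminus H$. Fix a
maximal independent subset of $Z_{u,j}$, which has at most $a$ vertices. Each $v\in Z_{u,j}$ is equal
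or adjacent to a member $p$ of it, so $|d(v)-d(p)|\le2^{-j}$. If $v\in R_\theta$, it follows that
\[
d(p)-2\cdot2^{-j}\ \le\ \theta\ \le\ d(p)+2^{-j}.
\]
Hence the values of $\theta$ for which $R_\theta$ meets $Z_{u,j}$ form a set of measure at most
$3a2^{-j}$. Therefore
\[
\int_{\mathbb R}\beta(\theta)\,d\theta\ \le\ \sum_u x_u\sum_{j<j_0}2^{j+1}\cdot3a2^{-j}\ =\ 12aj_0.
\]
The chosen $\theta$ minimizes $\beta$ on an interval of length $\varepsilon$, so
$\beta(\theta)\le12aj_0/\varepsilon$. The claim follows from $a=6k$ and
$1/\varepsilon=48kr=O(k^2\log n)$.
\end{proof}

\begin{lemma}\label{lem:sep}
Algorithm~\ref{alg:sep} runs in NC. It returns a set $S$ with $\alpha(S)=O(k^4\log^2n)$ such that
every component of $G-S$ has at most $3n/4$ vertices.
\end{lemma}
\begin{proof}
The bound on $\alpha(S)$ is Lemma~\ref{lem:small}. We show that a set is returned. If
$S^*\subseteq H$, the algorithm stops in line~\ref{line:heavy}. Otherwise, let $I$ be a maximal
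independent subset of $S^*\setminus H$. Then $1\le|I|\le k$. Consider the value $\theta$ chosen for
$I$, and let $B=\{v:d(v)\le\theta\}$. Each vertex of $S^*\setminus H$ is equal or adjacent to a
vertex of $I$, so it has $d(v)\le2\varepsilon$ and lies in $B$.

Let $K$ be a component of $G-S_I$. A vertex $v\notin B\cup H$ with a neighbor in $B$ satisfies
$d(v)-\ell_v\le\theta$, and so belongs to $R_\theta$. Thus $K$ is either disjoint from $B$ or
contained in $B$. In the first case $K$ avoids $S^*$ and has at most $n/2$ vertices.

In the second case, assign to each vertex of $K$ a center in $I$ at distance less than
$3\varepsilon$. Given $v,v'\in K$, take a path in $K$ from $v$ to $v'$. Walk from $v$ through its
center to the last vertex of the path that has the same center. Then step to the next vertex of the
path, and repeat until $v'$ is reached. Each center is used at most once and contributes length at
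most $6\varepsilon$. So $v'$ is within distance $6k\varepsilon=\rho$ of $v$. Hence $K$ lies in a ball
of radius $\rho$ and has at most $3n/4$ vertices.

By Lemma~\ref{lem:rounds} the loop makes polylogarithmically many iterations, and the weights are
rationals with polylogarithmically many bits. There are at most $n^k$ sets $I$. For each of them
$\beta$ is a step function with at most $2n$ breakpoints, so it suffices to evaluate it at
$2\varepsilon$ and at the breakpoints. Thus the algorithm is in NC.
\end{proof}

\section{The Main Routine}\label{sec:main}

\begin{algorithm}[H]
\begin{algorithmic}[1]
\ForAll{components $G'$ of $G$ with at least two vertices}\Comment{In parallel}
\State Find a separator $S$ of $G'$ by Algorithm~\ref{alg:sep}.\label{line:find}
\State Recursively find a maximum matching of $G'-S$.
\State Turn it into a maximum matching of $G'$ by Algorithm~\ref{alg:insert}.
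\EndFor
\State Return the union of these matchings.
\end{algorithmic}
\caption{Finds a maximum matching in a graph $G$ of tree-independence number at most $k$.}
\label{alg:main}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Every graph in the recursion is an induced subgraph of the input, so its tree-independence number
is at most $k$ and Lemma~\ref{lem:sep} applies. The output is a maximum matching by induction and
Lemma~\ref{lem:insert}. Component sizes shrink by a factor of $3/4$ at each level, so there are
$O(\log n)$ levels. The graphs on one level are disjoint and are handled in parallel. By
Lemmas~\ref{lem:sep} and~\ref{lem:insert}, a level takes polylogarithmic time on polynomially many
processors.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:given}]
We change line~\ref{line:find}. Restrict the given bags to $G'$, test all of them in parallel, and
let $S$ be one that leaves components with at most $|V(G')|/2$ vertices. Such a bag exists by
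Lemma~\ref{lem:tw}(1), and $\alpha(S)\le k$. The recursion has $O(\log n)$ levels, and by
Lemma~\ref{lem:insert} each takes time $k\log^{O(1)}n$. No step depends on $k$ in its number of
processors.
\end{proof}

\section{Graphs with Few Non-Adjacent Odd Cycles}
A maximum fractional matching may contain many odd cycles even when $\iocp(G)$ is small. However,
two adjacent odd cycles can be matched perfectly together, and this removes all but a few of them.

\begin{algorithm}[H]
\begin{algorithmic}[1]
\State Form the bipartite graph on two copies of $V$, with edges $u_1v_2$ and $v_1u_2$ for each
$uv\in E$. Find a maximum matching in it by Theorem~\ref{thm:bip}.
\State Read each matched edge $u_1v_2$ as an arc $u\to v$. The arcs form disjoint directed paths and cycles.
\State Find a maximal matching on the odd cycles, where two cycles are adjacent if an edge of $G$ joins them.
\State Cover each matched pair of cycles by one joining edge and by edges of the two cycles.
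\State Take a maximum matching of every remaining path and cycle.\label{line:rest}
\State Enlarge the resulting matching by Corollary~\ref{cor:aug}(1) until it is maximum.
\end{algorithmic}
\caption{Finds a maximum matching in a graph $G$ with small $\iocp(G)$.}
\label{alg:odd}
\end{algorithm}

\begin{lemma}\label{lem:odd}
Algorithm~\ref{alg:odd} returns a maximum matching in time $(1+\iocp(G))\log^{O(1)}n$, on polynomially
many processors.
\end{lemma}
\begin{proof}
Let $\nu$ be the size of a maximum matching of $G$. Using each of its edges in both directions shows
that there are at least $2\nu$ arcs. A path, an even cycle (possibly of length two), or a matched
pair of odd cycles, having $j$ arcs in total, contributes at least $j/2$ edges. An unmatched odd cycle
with $j$ arcs contributes $(j-1)/2$ edges. The unmatched odd cycles are disjoint and pairwise
non-adjacent, so there are at most $\iocp(G)$ of them. After line~\ref{line:rest} the matching
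therefore has at least $\nu-\iocp(G)/2$ edges, and at most $\iocp(G)/2$ enlargements follow.
\end{proof}

Theorem~\ref{thm:odd} follows by applying Lemma~\ref{lem:odd} to $G-S$ and then inserting $S$ by
Lemma~\ref{lem:insert}.

\appendix

\section{Proof of Lemma~\ref{lem:cover}}\label{app:cover}
We peel the graph in layers. Put $V_0=V$, and for $i\ge0$ let
\[
L_i=\{v\in V_i:\ \alpha(N(v)\cap V_i)\le a\},\qquad V_{i+1}=V_i\setminus L_i.
\]
As $a=6k$ is a constant, a layer is computed in NC by inspecting all sets of $a+1$ vertices. Let $h$
be the least index with $V_h=\emptyset$. We first show that $h$ exists and is $O(\log n)$.

Take a tree decomposition of $G$ with independence number at most $k$ and at most $n$ nodes. Apply
Lemma~\ref{lem:tw}(3) to its tree, and in each new bag replace every node by the old bag at that node.
The nodes whose old bags contain a given vertex of $G$ form a subtree, so the new bags containing that
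vertex form a subtree as well. Thus we obtain a rooted tree decomposition of $G$ of depth $O(\log n)$.
Each of its bags is a union of at most six old bags, so it has independence number at most $a$.

Let $\mathrm{top}(v)$ be the highest node whose bag contains $v$. A neighbor $u$ of $v$ shares a bag
with $v$. So either $u$ lies in the bag at $\mathrm{top}(v)$, or $\mathrm{top}(u)$ is a proper
descendant of $\mathrm{top}(v)$. We claim that if $\mathrm{top}(v)$ has height $j$, then
$v\notin V_{j+1}$. By induction on $j$, the neighbors of the second kind are not in $V_j$. Hence
$N(v)\cap V_j$ lies in one bag, and if $v\in V_j$ then $v\in L_j$. This proves the claim, and so
$h=O(\log n)$.

For $u\in L_i$ put $Z_u=\{u\}\cup(N(u)\cap V_i)$, and let $r=kh$. Then $u\in Z_u$ and
$\alpha(Z_u)\le a$. Finally, let $S$ be a set with $\alpha(S)\le k$. For each $i<h$ choose a maximal
independent subset of $S\cap L_i$. It has at most $k$ members, and every vertex of $S\cap L_i$ lies in
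$Z_u$ for one of its members $u$. So at most $r$ of the sets $Z_u$ cover $S$. \qed

\end{document}
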